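\documentclass[preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Sharp bounds on Boltzmann Brain domination in holographic dark energy models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A universe with an event horizon keeps exciting matter out of the vacuum, and may in the end produce more Boltzmann Brains (BB) than ordinary observers. The simplest holographic dark energy model has been argued to escape this in the local viewpoint unless its parameter $c$ is exponentially close to 1. The global viewpoint seemed to demand $c<1/4$, which observations exclude. We bound the BB production rate from above and from below in a detector model, without assuming thermal equilibrium, and integrate it over the future of the Universe with matter included. For brains of 1 kg and 10 cm, global domination occurs in the strip $-1.1\times10^{-40}<c-1<3.7\times10^{-70}$ and not outside it. The local strip is exponentially narrower, and all four edges are obtained in closed form. The values of $c$ favored by data are thus safe in both viewpoints. For $c<1$ this remains true if Page's vacuum fluctuations are counted as observers too.
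\end{abstract}

\maketitle

An observer surrounded by a de Sitter horizon finds the vacuum to be warm \cite{GH}. Given enough time, such a vacuum produces any object that fits inside the horizon, and it favors the lightest ones. Most of the observers made in this way are therefore bare brains with false memories, known as Boltzmann Brains (BBs) \cite{DKS,AS,BF}. A cosmological model in which they outnumber ordinary observers predicts that our own observations are highly atypical. The count depends on the viewpoint. In the local one only the interior of a single event horizon is included, while in the global one a whole comoving region is followed as it expands \cite{BF,Page}.

Dark energy with a changing horizon offers a way out. Bousso \cite{Bousso} integrated the instantaneous Boltzmann factor over the history of one observer in a quintessence universe, and found that large fluctuations are unlikely ever to occur there. Astashenok, Yurov and Yurov \cite{AYY} noted that a phantom universe becomes too small for observers before the big rip. Using Page's constant rate of vacuum fluctuations \cite{Page}, they concluded that a constant equation of state $w<-1$ is globally safe unless $|1+w|\lesssim10^{-48}$. Horvat \cite{Horvat} examined the holographic dark energy (HDE) model of Li \cite{Li}, which contains both regimes. Locally, he compared time scales under a heuristic equilibrium criterion and found safety outside an exponentially narrow strip around $c=1$. Whether BBs dominate in the $c>1$ half of that strip was left open. Globally, he used Page's rate and obtained $c<1/4$, in conflict with the data.

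Here we determine the range of $c$ in which horizon fluctuations lead to BB domination, in both viewpoints. The equilibrium assumption is replaced by two inequalities for the production rate on the time-dependent background. We find that even a very slow growth of the horizon overcomes the exponential growth of volume, so that the quintessence side is globally safe beyond an explicit threshold. On the phantom side, horizon fluctuations give a dangerous range more than $10^7$ times wider than that of \cite{AYY}, but still only $10^{-40}$ wide. The results are Eqs.~(\ref{local}) and (\ref{global}). We set $\hbar$ and the speed of light to one.

The HDE density \cite{CKN,Li} is
\begin{equation}
\rho_\Lambda=\frac{3}{8\pi}c^2M_P^2R^{-2},\qquad R=a\int_t^{t_{\rm end}}\frac{dt'}{a(t')},
\end{equation}
where $R$ is the event horizon of a spatially flat universe. We include pressureless matter, take $0<c\le10$ for definiteness, and write $\epsilon=c-1$. The convenient time variable is $s$, defined by $ds=dt/R$, with $s=0$ and $a=1$ today. The conformal time $\eta=-R/a$ obeys $d\eta=-\eta\,ds$, so
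\begin{equation}
\eta=-R_0e^{-s},\qquad a=(R/R_0)\,e^{s}.
\label{s}
\end{equation}
Let $r=\rho_m/\rho_\Lambda$ and $y=\sqrt{1+r}$. The Friedmann equation reads $HR=cy$, and $r\propto R^2/a^3$. With a prime for $d/ds$, this gives
\begin{equation}
(\ln R)'=cy-1,\qquad r'=-(2+cy)\,r.
\label{ode}
\end{equation}
We use $H_0=70$ km/s/Mpc and $r_0=3/7$. Then $r\le r_0e^{-2s}$ for $s\ge0$, and
\begin{equation}
R=R_c\,e^{\epsilon s-m(s)},\qquad 0\le m(s)=c\int_s^\infty(y-1)\,ds'\le c\,e^{-2s}.
\label{R}
\end{equation}
Changing variable to $y$ in $m(0)$, we obtain
\begin{equation}
R_c=\frac{cy_0}{H_0}\exp\int_1^{y_0}\frac{2cy\,dy}{(1+y)(2+cy)},\qquad
R_1=\frac{y_0}{H_0}\left(\frac{2+y_0}{3}\right)^4\left(\frac{2}{1+y_0}\right)^2 .
\label{Rc}
\end{equation}
Note that $R_c$ increases with $c$. As in \cite{Horvat}, a brain has energy $E=1$ kg and cannot exist once $R$ falls below $R_*=10$ cm. We define
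\begin{equation}
\begin{gathered}
X=2\pi ER,\qquad A=2\pi ER_1\simeq3.0\times10^{69},\\
A_*=2\pi ER_*\simeq1.8\times10^{42},\qquad \ell=\ln(A/A_*)\simeq62.7 .
\end{gathered}
\end{equation}

We turn to the production rate. The factor $e^{-X}$ is established for constant $R$, but a temperature assigned to one instant can fail badly at large energies \cite{Matsuda}, and here $ER$ is enormous. We therefore return to the model from which this factor is usually derived \cite{GH,Unruh}. A brain is represented by the excited state, of energy $E$, of a comoving detector. The detector couples to a Hermitian primary operator $O$ of dimension $\Delta\ge1$ and zero mean, built from conformal fields in their conformal vacuum. Examples are the electric field ($\Delta=2$) and composite operators describing many-photon processes. Up to normalization, the correlator on the worldline is
\begin{equation}
\langle O(t)O(t')\rangle=\frac{[a(t)a(t')]^{-\Delta}}{\Gamma(2\Delta)}\int_0^\infty dk\,k^{2\Delta-1}e^{-ik[\eta(t)-\eta(t')]} .
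\end{equation}
Let the coupling be switched on and off by a real window $\chi(s)$. To lowest order in the coupling, the excitation probability is proportional to $F=\|\int dt\,\chi\, e^{iEt}O(t)|0\rangle\|^2$. By (\ref{s}) and a rescaling of $k$,
\begin{equation}
F=\int_0^\infty\frac{k^{2\Delta-1}dk}{\Gamma(2\Delta)}\left|\int ds\,\phi(s)\,e^{-\Delta s}\exp(-ike^{-s})\right|^2,\qquad
\phi=\chi R^{1-\Delta}e^{iEt(s)} .
\label{F}
\end{equation}
The rate per unit $s$ at an epoch $s_0$ is $\gamma(s_0)=F/\int\chi^2ds$, for a window centered on $s_0$. Abrupt switching excites a detector at the expense of the agent who does the switching, and at large $E$ this can swamp the response to the horizon \cite{FJL}. We shall accordingly prove safety with explicit gentle windows, and prove domination for \emph{every} window supported in $|s-s_0|\le10^3$.

For the lower bound we do the $k$ integral in (\ref{F}) first. It produces the kernel $[2i\sinh\frac12(s-s'-i0)]^{-2\Delta}$, which depends only on $s-s'$. This reflects the known thermal character of the vacuum in a light cone (see \cite{Frob} and references therein). Shifting $s-s'$ by $-i\pi$ turns the Fourier transform of the kernel into a beta integral, so that
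\begin{equation}
F=\int\frac{d\omega}{2\pi}\,G(\omega)\,|\hat\phi(\omega)|^2,\qquad
G(\omega)=e^{-\pi\omega}\frac{|\Gamma(\Delta+i\omega)|^2}{\Gamma(2\Delta)},
\label{G}
\end{equation}
with $\hat\phi=\int ds\,\phi\,e^{-i\omega s}$. The product
\[
|\Gamma(\Delta+i\omega)|^2/\Gamma(\Delta)^2=\prod_{j\ge0}\left[1+\omega^2/(\Delta+j)^2\right]^{-1}
\]
increases with $\Delta$ and equals $\pi\omega/\sinh\pi\omega$ at $\Delta=1$. Hence $G(\omega)\ge B\,p(2\pi\omega)$, where $p(x)=x/(e^x-1)$ and $B=\Gamma(\Delta)^2/\Gamma(2\Delta)\ge e^{-2\Delta}$. The function $p$ is convex, and $p(x)\ge e^{-x}$ for $x\ge0$. Since $\chi$ is real and $t'=R$, the mean of $\omega$ with weight $|\hat\phi|^2$ is $E\int|\phi|^2R\,ds/\int|\phi|^2ds$. Jensen's inequality applied to (\ref{G}) now gives\footnote{A related comparison between switched and stationary responses is used in \cite{FJL} for uniform acceleration.}
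\begin{equation}
\gamma\ge B\,R_{\max}^{2-2\Delta}\,e^{-2\pi ER_{\max}},
\label{lower}
\end{equation}
where $R_{\max}$ is the largest value of $R$ on the support of $\chi$.

For the upper bound we move into complex time. This is the standard method for non-adiabatic transitions, and it was recently applied to non-uniformly accelerated detectors in \cite{Matsuda}. What we need in addition is an explicit bound for a window of finite duration. Write $R_s=R(s_0)$, and suppose that $R$ is analytic on a disc, with
\begin{equation}
|R(z)/R_s-1|\le\mu\le\tfrac12\qquad\text{for }|z-s_0|\le\rho .
\label{disc}
\end{equation}
Choose $0<\theta<\pi$ and $L\ge9\theta$ with $L^2+\theta^2\le\rho^2$. Take the window
\begin{equation}
\chi(s)=\left[1-(s-s_0)^2/L^2\right]^n\quad(|s-s_0|\le L),\qquad n=\lceil\theta ER_s\rceil,
\label{window}
\end{equation}
and assume $n\ge\Delta+1$. We deform the $s$ integral in (\ref{F}) onto the other three sides of the rectangle with base $[s_0-L,s_0+L]$ and height $\theta$. At $z=u+iv$ the function $e^{-\Delta z}\exp(-ike^{-z})$ has modulus $e^{-\Delta u}\exp(-ke^{-u}\sin v)$. Its norm with respect to the $k$ measure in (\ref{F}) is therefore $(2\sin v)^{-\Delta}$. Moreover, (\ref{disc}) gives $|R|\ge R_s/2$ and
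\[
{\rm Im}\,t(z)=\int_0^v{\rm Re}\,R(u+iv')\,dv'\ge(1-\mu)R_sv .
\]
By Minkowski's integral inequality,
\begin{equation}
\sqrt F\le(R_s/2)^{1-\Delta}\int|dz|\,|\chi(z)|\,(2\sin v)^{-\Delta}e^{-(1-\mu)ER_sv}.
\label{mink}
\end{equation}

On the vertical sides $|\chi|\le(3v/L)^n\le3^{-n}(v/\theta)^n$, while $\sin v\ge(v/\theta)\sin\theta$. Together these two sides contribute at most $2\theta(2\sin\theta)^{-\Delta}e^{-\theta ER_s}$ to the integral in (\ref{mink}). On the top side $|L^2-(z-s_0)^2|^2$ is convex in $(u-s_0)^2$. Comparing its end values shows that it is largest at $u=s_0$, and so $|\chi|\le e^{n\theta^2/L^2}$. Adding the three sides, we get
\[
\sqrt F\le\tfrac65L\,R_s^{1-\Delta}(\sin\theta)^{-\Delta}\exp\left[-\theta ER_s\left(1-\mu-\theta^2/L^2\right)\right].
\]
The inequality $(1-x^2)^{2n}\ge1-2nx^2$ gives $\int\chi^2ds\ge0.9L/\sqrt n$. We conclude that\footnote{The windows (\ref{window}) are narrowly peaked. Since $\sqrt F$ is a seminorm in $\chi$, the exponential suppression carries over to the broad windows obtained by superposing them.}
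\begin{equation}
\gamma\le2L\sqrt n\,R_s^{2-2\Delta}(\sin\theta)^{-2\Delta}\exp\left[-2\theta ER_s\left(1-\mu-\theta^2/L^2\right)\right].
\label{upper}
\end{equation}
For small $\mu$, large $L$ and $\theta$ close to $\pi$, the exponents in (\ref{lower}) and (\ref{upper}) agree.

We must still verify (\ref{disc}) for the HDE background. The system (\ref{ode}) is analytic for $|r|<1$. As long as $|r|\le3/4$ we have $|(\ln r)'|\le2+4c/3$ and $|y-1|\le|r|$. So if $\bar r\equiv r(s_0)e^{(2+4c/3)\rho}<3/4$, the solution extends over the whole disc with $|r|\le\bar r$, and
\begin{equation}
|R(z)/R_s-1|\le e^{\rho(|\epsilon|+c\bar r)}-1 .
\label{mu}
\end{equation}
We use this in two ways.

(i) For any $s_0\ge0$, take $\rho=1/[5(1+c)]$. Then $\bar r\le r_0e^{2/5}<3/4$, and the right side of (\ref{mu}) is below $e^{2/5}-1<1/2$. With $\theta=\rho/10$ and $L=9\theta$, the exponential in (\ref{upper}) is at most $\exp(-2\times10^{-4}X)$.

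(ii) For $|\epsilon|\le10^{-30}$ and $s_0\ge10^4$, take $\rho=2\times10^3$. Then $\bar r<e^{-10^4}$, and we may set $\mu=10^{-26}$. With $L=10^3$ and $\theta=\pi-2\times10^{-5}$, the exponential in (\ref{upper}) is at most $\exp[-(1-2\times10^{-5})X]$. Also, $R_{\max}\le(1+\mu)R_s$ in (\ref{lower}).

We can now count. In the local viewpoint the relevant volume is $4\pi R^3/3$. In the global viewpoint we follow the comoving region that fills the horizon today, whose volume is $4\pi R^3e^{3s}/3$ by (\ref{s}). The horizon has comoving radius $R_0e^{-s}$, so no new matter ever enters it, even for $c>1$. In both viewpoints, then, the ordinary observers are those formed from matter inside the present horizon, and we take their number to be finite. The ratio of future BBs to ordinary observers is
\begin{equation}
{\cal N}_q=\int_{s\ge0,\;R\ge R_*}I_q\,ds,\qquad I_q=K\,X^3e^{qs}\,E^{2-2\Delta}\gamma(s),
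\label{count}
\end{equation}
with $q=0$ locally and $q=3$ globally. The constant $K$ collects the coupling, the number of brain states, the number of detectors per unit physical volume and the inverse number of ordinary observers. We assume only that $|\ln K|\le10^{30}$ and $\Delta\le10^{20}$. Vacuum decay and other processes that remove volume \cite{OUV} are left out; they could only lower the count.

Throughout the integral $X\ge A_*$. Hence $n\ge\Delta+1$, and the factors that multiply the exponentials in (\ref{lower}), (\ref{upper}) and (\ref{count}) change our bounds on $\ln I_q$ by less than $10^{-10}X$. With $\delta=10^{-4}$, choices (i) and (ii) give
\begin{align}
I_q&\le e^{qs-\delta X} &&(s\ge0),\label{crude}\\
e^{qs-(1+\delta)X}\le I_q&\le e^{qs-(1-\delta)X} &&(|\epsilon|\le10^{-30},\ s\ge10^4).\label{sharp}
\end{align}
These are the only properties of the rate needed to locate the strips. They also hold if the Gibbons--Hawking factor $e^{-X}$ is simply postulated, so a reader who accepts that postulate does not need the detector model.

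Values $|\epsilon|>10^{-30}$ are settled by (\ref{crude}) alone. For $c>1$, Eq.~(\ref{ode}) gives $X\ge X_0(1+\epsilon s)$ with $X_0>2.8\times10^{69}$, and therefore
\begin{equation}
{\cal N}_0\le{\cal N}_3\le\frac{e^{-\delta X_0}}{\delta X_0\epsilon-3}<e^{-10^{65}} .
\end{equation}
For $c<1$, Eq.~(\ref{R}) and $R_c\le R_1$ show that the count ends at some $s_*\le\ell/|\epsilon|$. Then
\begin{equation}
{\cal N}_0\le{\cal N}_3\le s_*\,e^{3s_*-\delta A_*}<e^{-10^{38}} .
\end{equation}

It remains to treat $|\epsilon|\le10^{-30}$. By (\ref{crude}), the epoch $s<10^4$ contributes less than $e^{-10^{65}}$, and we drop it. At later times (\ref{R}) and (\ref{Rc}) give $X=Ae^{\epsilon s}$ and, for $c<1$, $s_*=\ell/|\epsilon|$. Both hold up to relative errors below $10^{-28}$, which are absorbed in the margins below. At $c=1$ the integrand is bounded below by a positive constant, and both counts diverge.

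We begin with the local count. For $c>1$ we bound it above using $e^{\epsilon s}\ge1+\epsilon s$, and below by keeping only $\delta/(2\epsilon)\le s\le\delta/\epsilon$. This gives
\begin{equation}
\left|\ln{\cal N}_0-\ln(1/\epsilon)+A\right|\le3\delta A .
\label{l1}
\end{equation}
For $c<1$ we bound it above using $X\ge A_*$. For the lower bound we keep the final interval of length $\delta/|\epsilon|$, on which $X\le e^\delta A_*$. This gives
\begin{equation}
\left|\ln{\cal N}_0-\ln(1/|\epsilon|)+A_*\right|\le3\delta A_* .
\label{l2}
\end{equation}
BBs therefore dominate locally in the strip
\begin{equation}
-e^{-A_*}<c-1<e^{-A}.
\label{local}
\end{equation}
This confirms the form of the estimate in \cite{Horvat}, and shows that both halves of the strip really are dominated.\footnote{The left edge is printed in \cite{Horvat} with the exponent $10^{68}\times10^{27}$. Equations (12) and (14) of that paper give $10^{68}/10^{27}$ instead, which agrees with $A_*$ up to a factor $2\pi$ and rounding.}

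In the global count for $c>1$, the volume factor $e^{3s}$ competes with $\exp(-Ae^{\epsilon s})$. For $x\ge0$ we have both $e^x\ge ex$ and $e^x\ge1$, and hence $e^x\ge(1-\delta)ex+\delta$. If $eA\epsilon\ge3/(1-10\delta)$, then (\ref{sharp}) yields
\begin{equation}
{\cal N}_3\le\frac{e^{-\delta(1-\delta)A}}{(1-\delta)^2eA\epsilon-3}\le\frac{e^{-\delta(1-\delta)A}}{20\delta}.
\label{g1}
\end{equation}
If instead $eA\epsilon\le3/(1+10\delta)$, the interval $1/\epsilon\le s\le1/\epsilon+1$ alone gives
\begin{equation}
\ln{\cal N}_3\ge3/\epsilon-(1+\delta)Ae^{1+\epsilon}\ge8\delta\,eA .
\label{g2}
\end{equation}
At the threshold, the decisive brains are those formed when the horizon has grown to about $eR_1$. For $c<1$ the count is controlled by its end point. We bound it above by $s_*$ times the largest value of the upper bound in (\ref{sharp}), and below by the last unit interval:
\begin{equation}
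3s_*-(1+2\delta)A_*\le\ln{\cal N}_3\le3s_*+\ln s_*-(1-\delta)A_* .
\label{g3}
\end{equation}
The sign of $\ln{\cal N}_3$ changes at $3s_*\simeq A_*$. BBs therefore dominate globally in the strip
\begin{equation}
-\frac{3\ell}{A_*}<c-1<\frac{3}{eA},\qquad\text{that is,}\qquad -1.1\times10^{-40}<c-1<3.7\times10^{-70}.
\label{global}
\end{equation}

The precise meaning of the two strips follows from (\ref{l1}), (\ref{l2}) and (\ref{g1})--(\ref{g3}). \emph{In (\ref{local}) and (\ref{global}), replace $A$ and $A_*$ by $\lambda A$ and $\lambda A_*$, keeping $\ell$ fixed. If $0<c\le10$ lies outside the strip with $\lambda=0.999$, the corresponding ratio, computed with the windows (\ref{window}), is below $e^{-10^{38}}$. If $c$ lies inside the strip with $\lambda=1.001$, the ratio exceeds $e^{10^{38}}$ for every choice of windows.}

We can now see where the bound $c<1/4$ comes from. Page \cite{Page} counts as observers also the vacuum fluctuations that are present even in flat space, at a fixed rate of about $e^{-10^{50}}$ per Planck four-volume. Whether these should be counted is disputed \cite{DO,BCP}. They add to $I_q$ a term proportional to $e^{-10^{50}}X^4e^{qs}$. For $q=3$ this behaves as $e^{(4c-1)s}$, and its integral up to $s=\infty$ converges only for $c<1/4$. For $1/4\le c<1$, however, the divergence comes entirely from the epoch $R<R_*$, when no brain fits inside the horizon. Removing that epoch, as in \cite{AYY}, leaves an amount of order $s_*\exp(qs_*-10^{50})$. Since $A_*\ll10^{50}$, this is negligible whenever $c<1$ lies outside the corresponding strip. Our results for $c<1$ thus hold with both kinds of fluctuation included. For $c\ge1$, Page's term diverges in the local and in the global count alike. Safety at $c>1$ therefore requires, in either viewpoint, that it be omitted.

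Fits to the microwave background, DESI and supernova data give $c$ between $0.642\pm0.028$ and $0.701\pm0.024$, depending on the supernova sample \cite{DESI}. The same analysis prefers $\Lambda$CDM to the HDE model, but BBs add nothing to that case. These values of $c$ are safe in both viewpoints, with or without Page's term.

The inequalities (\ref{lower}) and (\ref{upper}) do not rely on the field equations, and so they also give a criterion for other models. Consider any flat universe with an event horizon and with $R\ge R_*$ at late times. By (\ref{lower}), the global count diverges if $\limsup X/s<3$, and the local count diverges if $\limsup X/\ln s<1$. Conversely, suppose that for every $\rho$ and $\mu$ the condition (\ref{disc}) holds at all sufficiently late times. Then (\ref{upper}) applies with an exponent arbitrarily close to $X$. The global count is finite if $\liminf X/s>3$, and the local count is finite if $\liminf X/\ln s>1$. In cosmic time, the dividing histories are
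\begin{equation}
R\simeq\sqrt{\frac{3t}{\pi E}}\quad\text{(global)},\qquad R\simeq\frac{\ln(Et)}{2\pi E}\quad\text{(local)}.
\end{equation}

Two examples show that models with the same infrared cutoff can behave quite differently. First, let the dark energy feed matter at the rate $3b^2H\rho_\Lambda$. The second equation in (\ref{ode}) becomes $r'=cy[3b^2-f(r)]$, with $f(r)=r+2r/(cy)$. The function $f$ rises from 0 to $\infty$ with positive slope, so $r$ approaches a unique fixed point exponentially fast. Since $f=3r$ when $cy=1$, the limit of $(\ln R)'$ has the sign of $c^2(1+b^2)-1$.

If this sign is negative, the count ends at finite $s$. If it is positive, $X$ grows exponentially. In that case (\ref{disc}) holds with a fixed $\rho$ and $\mu=1/2$, because $r$ stays in a compact set on which the equations are analytic, and (\ref{upper}) makes both counts finite. On the curve $c^2(1+b^2)=1$ the horizon has a finite limit, and both counts diverge if that limit exceeds $R_*$. The dangerous line has thus moved to $c<1$.

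Second, take the Tsallis density $\rho_\Lambda\propto R^{2\sigma-4}$ \cite{Tsallis} with $1/2\le\sigma<1$. Then $HR=(R_d/R)^{1-\sigma}y$ for a constant $R_d$, and
\[
(\ln r)'=(1-2\sigma)HR-(4-2\sigma)<0 .
\]
Hence $1\le y\le y_0$. The equation $(\ln R)'=HR-1$ then confines $R$ between $\min(R_0,R_d)$ and $\max(R_0,R_dy_0^{1/(1-\sigma)})$. Both counts diverge for every normalization with $R_0,R_d\ge R_*$.

In summary, the brains produced by the horizon dominate Li's model only in the strip (\ref{local}) locally and in the strip (\ref{global}) globally, and they do dominate there. The global bound $c<1/4$ is replaced by an excluded interval of width $10^{-40}$, so the paradox gives no observational reason to prefer one viewpoint in this model. Our rate is derived for a pointlike detector coupled to conformal fields at lowest order, and we have not calculated the assembly of an actual brain. Any more realistic rate that satisfies (\ref{crude}) and (\ref{sharp}) will lead to the same strips.

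\begin{thebibliography}{99}
\bibitem{GH} G. W. Gibbons and S. W. Hawking, Phys. Rev. D {\bf 15}, 2738 (1977).
\bibitem{DKS} L. Dyson, M. Kleban and L. Susskind, JHEP {\bf 10}, 011 (2002).
\bibitem{AS} A. Albrecht and L. Sorbo, Phys. Rev. D {\bf 70}, 063528 (2004).
\bibitem{BF} R. Bousso and B. Freivogel, JHEP {\bf 06}, 018 (2007), hep-th/0610132.
\bibitem{Page} D. N. Page, J. Korean Phys. Soc. {\bf 49}, 711 (2006); Phys. Rev. D {\bf 78}, 063535 (2008), hep-th/0610079.
\bibitem{Bousso} R. Bousso, Phys. Rev. D {\bf 71}, 064024 (2005), hep-th/0412197.
\bibitem{AYY} A. V. Astashenok, A. V. Yurov and V. V. Yurov, arXiv:1309.1969.
\bibitem{Horvat} R. Horvat, arXiv:1502.06348.
\bibitem{Li} M. Li, Phys. Lett. B {\bf 603}, 1 (2004).
\bibitem{CKN} A. G. Cohen, D. B. Kaplan and A. E. Nelson, Phys. Rev. Lett. {\bf 82}, 4971 (1999).
\bibitem{Matsuda} T. Matsuda, arXiv:2612.40185.
\bibitem{Unruh} W. G. Unruh, Phys. Rev. D {\bf 14}, 870 (1976); B. S. DeWitt, in {\it General Relativity: An Einstein Centenary Survey}, edited by S. W. Hawking and W. Israel (Cambridge University Press, 1979).
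\bibitem{FJL} C. J. Fewster, B. A. Ju\'arez-Aubry and J. Louko, Class. Quantum Grav. {\bf 33}, 165003 (2016), arXiv:1605.01316.
\bibitem{Frob} M. B. Fr\"ob, arXiv:2308.14797.
\bibitem{OUV} K. D. Olum, P. Upadhyay and A. Vilenkin, arXiv:2105.00457.
\bibitem{DO} M. Davenport and K. D. Olum, arXiv:1008.0808.
\bibitem{BCP} K. K. Boddy, S. M. Carroll and J. Pollack, arXiv:1405.0298.
\bibitem{DESI} T.-N. Li, Y.-H. Li, G.-H. Du, P.-J. Wu, L. Feng, J.-F. Zhang and X. Zhang, arXiv:2411.08639.
\bibitem{Tsallis} E. N. Saridakis, K. Bamba, R. Myrzakulov and F. K. Anagnostopoulos, JCAP {\bf 12}, 012 (2018).
\end{thebibliography}

\end{document}
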